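\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\title{\bf The coding complexity of\\ infinitely divisible processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
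\maketitle

\begin{quote}\small
{\slshape\bfseries Summary.} We determine the coding complexity of an arbitrary infinitely divisible process under Hilbert norm distortion, up to logarithmic factors, from its Gaussian covariance and its L\'evy measure. It is always nearly optimal to transmit a finite-dimensional projection and to quantize the jumps one by one. This gives the exact exponents of the rate distortion function, of entropy coding and of quantization. For regularly varying rates of non-zero index, the formula differs from the rate distortion function $R$ by a factor of order at most $\log R/\log\log R$, and this factor can occur.
\end{quote}

\section{Introduction and Results}
\subsection{Motivation and Notation}

How many bits does it take to describe a stochastic process with accuracy $\eps$? For Gaussian processes under $L^2$-distortion the answer is given by the eigenvalues of the covariance; see Kolmogorov \cite{Kol} and Luschgy and Pag\`es \cite{LP04}. For real L\'evy processes, Aurzada and Dereich \cite{AD} expressed it through the L\'evy triplet. Both classes belong to the infinitely divisible processes. So do stable processes, L\'evy sheets, shot noise fields and solutions of linear equations driven by L\'evy noise. We answer the question for this whole class.

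Let $X$ be an infinitely divisible random vector in a separable real Hilbert space $\IH$, for instance $L^2$ over an arbitrary parameter set. Then
$$
X=x_0+G+\int_{\|x\|\le1}x\,(N-\nu)(dx)+\int_{\|x\|>1}x\,N(dx),
$$
where $x_0\in\IH$, $G$ is centred Gaussian with covariance $\Sigma$, and $N$ is an independent Poisson measure whose intensity $\nu$ is the L\'evy measure. We call the points of $N$ the \emph{jumps}. When $X$ is a process, each jump is an entire function.

Write $\|Y\|_2=(\E\|Y\|^2)^{1/2}$, and let $H$ and $I$ denote entropy and mutual information in nats. We consider the three usual notions of complexity:
\begin{itemize}
\item $R(\eps)=\inf\{I(X;\hat X):\|X-\hat X\|_2\le\eps\}$ (\emph{rate distortion function}),
\item $R^{(e)}(\eps)=\inf\{H(\hat X):\|X-\hat X\|_2\le\eps\}$ (\emph{entropy coding}),
\item $R^{(q)}(\eps)=\inf\{\log|\cC|:\cC\subset\IH,\ \E\dist(X,\cC)^s\le\eps^s\}$ (\emph{quantization}, for a fixed moment $s>0$).
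\end{itemize}
The reconstruction $\hat X$ may be defined on an extension of the probability space. These functions are the inverses of the coding errors used in \cite{AD}, and $R\le R^{(e)}$.

The difficulty lies in the lower bound. The jumps of a L\'evy process occur at different times, so they can be read off the path and treated separately. In general all jumps overlap, only their sum is observed, and the sum can be far simpler than the list of its terms. This happens, for example, when many jumps lie near a subspace of small dimension. We prove that, up to logarithmic factors, it happens for no other reason.

Sections~\ref{s:res} and~\ref{s:ex} contain the results and examples. Upper bounds are proved in Section~\ref{s:up} and lower bounds in Section~\ref{s:low}. Section~\ref{s:rest} derives the consequences.

The letters $c,C$ denote positive constants that may change from line to line. They are universal unless stated otherwise. We write $f\approx g$ if $f/g$ stays bounded away from $0$ and $\infty$ in the limit considered. In operator expressions, scalars stand for multiples of the identity, and $\le$ is the order of quadratic forms.

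\subsection{Results}\label{s:res}

A \emph{scheme} $\pi$ consists of a finite-dimensional subspace $V\subset\IH$, a finite or countable Borel partition $A_0,A_1,\dots$ of $\IH$ into \emph{cells}, and codewords $c_0=0,c_1,c_2,\ldots\in\IH$. We let $P$ be the orthogonal projection onto $V^\perp$ and put $z(x)=P(x-c_k)$ for $x\in A_k$. With $h(a)=a\log(e+1/a)$ and $h(0)=0$, the \emph{cost} and the \emph{error} of $\pi$ are given by
$$
|\pi|=\dim V+\sum_{k\ge1}h(\nu(A_k)),\qquad \err(\pi)^2=\tr(P\Sigma)+\int\|z(x)\|^2\,\nu(dx).
$$
The function that governs the complexity is
$$
F(\eps)=\inf\{|\pi|:\err(\pi)\le\eps\}.
$$
It is defined by an approximation problem for a single jump, and involves no convolutions of $\nu$. We also use the smaller function in which jumps are only counted:
$$
F_0(\eps)=\inf_{V,B}\Bigl\{\dim V+\nu(B):\ \tr(P\Sigma)+\int_{B^c}\|Px\|^2\,\nu(dx)\le\eps^2\Bigr\}.
$$
Finally, let $\ell(x)\ge1$ be the solution of $\ell^\ell=1+x$. Thus $\ell(x)\sim\log x/\log\log x$ as $x\to\infty$.

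\begin{theo}\label{t:up}
For every infinitely divisible $X$ and every $\eps>0$,
$$R^{(e)}(2\eps)\le R^{(e)}(4\eps)+6F(\eps).$$
\end{theo}

Our main result is the converse.

\begin{theo}[Lower bound]\label{t:low}
There are universal constants $c,C>0$ such that, for every infinitely divisible $X$ and every $\eps>0$,
\begin{align}
F_0(\eps)&\le F_0(2\eps)+C\,(1+R(c\eps)),\label{e:low0}\\
F(\eps)&\le F(2\eps)+C\,\ell(F(\eps))\,(1+R(c\eps)).\label{e:low}
\end{align}
\end{theo}

These inequalities can be summed over dyadic scales. For a function $g\ge0$ put $\bar g(\eps)=(1+g(\eps))\log(1/\eps)$. The \emph{upper} and \emph{lower exponent} of $g$ are the upper and lower limit of $\log(1+g(\eps))/\log(1/\eps)$ as $\eps\to0$.

\begin{coro}\label{c:main}
Suppose that $R^{(e)}$ is not identically infinite; $\E\|X\|^2<\infty$ is sufficient.
\begin{itemize}
\item[(a)] The functions $R$, $R^{(e)}$ and $F$ are finite and, for all small $\eps$,
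$$R^{(e)}(2\eps)\le C\bar F(\eps),\qquad F(C\eps)\le C\bar R(\eps)\,\ell(\bar R(\eps)).$$
In particular, all three have the same upper exponent and the same lower exponent.
\item[(b)] Let $F\approx f$, where $f$ is regularly varying at $0$ with negative index. Then, for small $\eps$ and with constants depending on $X$,
$$c\,\frac{F(\eps)}{\ell(F(\eps))}\le R(\eps)\le R^{(e)}(\eps)\le CF(\eps).$$
If moreover $F_0\approx F$, then $R\approx R^{(e)}\approx F$.
\end{itemize}
\end{coro}

The factor $\ell$ cannot be replaced by anything of smaller order.

\begin{propo}\label{p:sharp}
There is a square integrable infinitely divisible $X$ with $R(\eps)\approx\eps^{-1}$ and $F(\eps)\approx\eps^{-1}\ell(1/\eps)$.
\end{propo}

For quantization, the number $\#\pi$ of cells has to be paid for as well. Let $\phi_s(u)=u^2$ for $u\le1$ and $\phi_s(u)=u^s$ for $u>1$. Define $F^{(q)}(\eps)$ as the infimum of $|\pi|+\log\#\pi$ over all schemes with
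\begin{equation}\label{e:qerr}
\eps^{-2}\tr(P\Sigma)+\int\phi_s(\|z(x)\|/\eps)\,\nu(dx)\le1.
\end{equation}

\begin{theo}\label{t:q}
Assume that $\E\|X\|^p<\infty$ for some $p>s$. There is $C=C(s,p)$ such that, for all small $\eps$,
$$
R^{(q)}(C\eps)\le C\bar F^{(q)}(\eps),\qquad F^{(q)}(C\eps)\le C\bar R^{(q)}(\eps)\,\ell(\bar R^{(q)}(\eps)).
$$
In particular, $R^{(q)}$ and $F^{(q)}$ have the same upper exponent and the same lower exponent.
\end{theo}

\begin{remark}
Earlier results on non-Gaussian processes use their structure in time. Besides \cite{AD}, we mention the bounds from mean regularity in \cite{LP08}, the jump processes of \cite{ADSV}, stable L\'evy processes in Skorokhod space \cite{KL} and It\^o processes \cite{HY}. For Gaussian measures there is also the link with small ball probabilities \cite{DFMS}. We assume no such structure. On the other hand, we treat Hilbert norms only, and for real L\'evy processes the bounds of \cite{AD} cover all $L^p$-norms without logarithmic losses. We do not know whether some refinement of $F$ removes the factor $\ell$ in general.
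\end{remark}

\subsection{Examples}\label{s:ex}

\begin{example}[Gaussian and L\'evy processes]\label{x:levy}
If $\nu=0$ and $\lambda_1\ge\lambda_2\ge\dots$ are the eigenvalues of $\Sigma$, then $F(\eps)=F_0(\eps)=\min\{n:\sum_{j>n}\lambda_j\le\eps^2\}$.

Next, let $X$ be a real L\'evy process on $[0,1]$ with parameters $\sigma^2$ and $\nu_0$. Its jumps in $L^2[0,1]$ are the functions $y1_{[t,1]}$. The quantities of \cite{AD} are
$$F_1=\eps^{-2}\Bigl(\sigma^2+\int y^2\wedge\eps^2\,d\nu_0\Bigr),\qquad F_2=\int\log_+(|y|/\eps)\,d\nu_0.$$
Suppose $F_1\ge1$, and let $V$ consist of the step functions on $n=\lceil F_1\rceil$ equal intervals. Put the jumps with $|y|\le\eps$ into $A_0$. If $2^j\eps<|y|\le2^{j+1}\eps$, $j\ge0$, round $y$ to a multiple of $\eps$ and $t$ to a multiple of $4^{-j}/n$. The error is at most $3\eps$. The $j$-th class has at most $2n8^j$ cells. If its mass is $b_j$, then by concavity of $h$ it costs at most $b_j\log(e+2n8^j/b_j)\le b_j(1+3j)+2n2^{-j}$. Hence $F(3\eps)\le C(F_1+F_2)$.
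\end{example}

\begin{example}[Stable jumps with arbitrary spectral measure]\label{x:stable}
Let $\xi$ be a random unit vector, $0<\alpha<2$ and $\theta=1/\alpha-1/2$. Let $\Sigma=0$, and let $\nu$ be the image of $du\otimes\IP_\xi$ on $[1,\infty)\times\IH$ under $(u,x)\mapsto u^{-1/\alpha}x$. Up to scaling, $X$ is a general $\alpha$-stable vector with its large jumps removed. Put
\begin{align*}
w(n,r)&=\inf\{\|\dist(\xi-g(\xi),V)\|_2:\ \dim V\le n,\ H(g(\xi))\le r\},\\
\omega(n)&=\sup_{k\ge1}k^{-\theta}w(n,n/k).
\end{align*}
If $\omega(n)=n^{-\gamma+o(1)}$ with $0<\gamma<\infty$, then $R(\eps)$ and $R^{(e)}(\eps)$ are $\eps^{-1/\gamma+o(1)}$.
\end{example}

\begin{example}[Brownian particles with stable masses]\label{x:part}
In Example~\ref{x:stable}, take $\IH=L^2([0,1]^2)$ and $\xi(t,y)=\operatorname{sgn}\sin2\pi(y-W_t)$, where $W$ is a Brownian motion on $\IR/\mathbb Z$ with uniform starting point. Then $X$ is the space-time field generated by independent particles with heavy-tailed masses. Here $w(n,r)$ is of order $\min(n^{-1/6},r^{-1/4})$, and
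$$R(\eps)=\eps^{-\max(4,\,3\alpha)+o(1)}.$$
Thus there is a phase transition at $\alpha=4/3$. Taking $\dim V=n$ and $B=\{u\le n\}$ shows that $F_0(\eps)=O(\eps^{-3\alpha/(3-\alpha)})$. So counting jumps gives the wrong exponent for every $\alpha$, and \eqref{e:low} is needed.
\end{example}

The last two examples are verified in Section~\ref{s:rest}.

\section{Upper Bounds}\label{s:up}
\subsection{The Coding Strategy}

Given a scheme of finite cost, we transmit the counts $N_k=N(A_k)$, $k\ge1$, and an approximation of $(1-P)X\in V$. The counts determine the finite sum $Y=\sum_{k\ge1}N_kc_k$. The remainder $P(X-Y)$ is infinitely divisible, with Gaussian covariance $P\Sigma P$ and L\'evy measure $\nu\circ z^{-1}$. If $\err(\pi)<\infty$, it therefore has a mean $a$, and
\begin{equation}\label{e:rem}
\|P(X-Y)-a\|_2=\err(\pi).
\end{equation}
Among variables in $\{0,1,\dots\}$ with mean $b$, the geometric one has the largest entropy. That entropy is $\log(1+b)+b\log(1+1/b)\le2h(b)$. Hence
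\begin{equation}\label{e:HY}
H(Y)\le2\sum_{k\ge1}h(\nu(A_k)).
\end{equation}
We note for later use that $h$ is increasing and that, for probability weights $(p_j)$,
\begin{equation}\label{e:split}
\sum_jh(bp_j)\le h(b)+b\sum_jp_j\log(1/p_j).
\end{equation}

\subsection{Proof of Theorem \ref{t:up}}

Let $\|X-\hat X\|_2\le4\eps$, $\err(\pi)\le\eps$ and $d=\dim V$. Round $(1-P)(X-\hat X)$ to the nearest point $\Xi$ of a cubic lattice in $V$ of mesh $\eps/\sqrt d$ (with $\Xi=0$ if $d=0$). The rounding error is at most $\eps/2$. The integer coordinates $k_i$ of $\Xi$ satisfy $\sum_i\E|k_i|\le4d+d/2$. Since $\sum_{k\in\mathbb Z}e^{-|k|}<3$, Gibbs' inequality gives $H(k_i)\le\log3+\E|k_i|$. Thus $H(\Xi)\le6d$.

By \eqref{e:rem} and \eqref{e:HY}, the reconstruction $(1-P)\hat X+\Xi+PY+a$ has error at most $2\eps$ and entropy at most $H(\hat X)+6|\pi|$. \qed

\subsection{Proof of Theorem \ref{t:q}, first inequality}

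Let $\pi$ satisfy \eqref{e:qerr}, and put $f=2+|\pi|+\log\#\pi$. We first show that, for some $a\in\IH$,
\begin{equation}\label{e:rems}
\E\|P(X-Y)-a\|^s\le(C\eps)^s.
\end{equation}
The Gaussian part and the compensated jumps with $\|z\|\le\eps$ have total variance at most $\eps^2$. Their $s$-th moment is at most $(C\eps)^s$ by the Hoffmann-J\o rgensen inequality \cite[Section 6.2]{LT}. The number $N'$ of the other jumps is Poisson with mean at most $1$. By the Mecke formula, their sum has $s$-th moment at most $\E(N'+1)^s\int_{\|z\|>\eps}\|z\|^sd\nu\le(C\eps)^s$. This proves \eqref{e:rems}.

Give the cell $A_k$, $k\ge1$, the weight $w_k=\log\bigl(e+(\nu(A_k)+1/\#\pi)^{-1}\bigr)$. Then
$$1\le w_k\le f,\qquad\sum_k\nu(A_k)w_k\le f,\qquad\sum_ke^{-w_k}\le f.$$
Consequently $\E\exp(\sum_kN_kw_k/f)=\exp\sum_k\nu(A_k)(e^{w_k/f}-1)\le e^2$. Moreover, the number of count vectors with $\sum_kN_kw_k\le t$ is at most $e^t\prod_k(1-e^{-w_k})^{-1}\le e^{t+2f}$.

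For $u\ge1$ let $\mathcal T$ be the event that $\sum_kN_kw_k\le uf\log(1/\eps)$ and $\|X\|\le\eps^{-u}$. On $\mathcal T$ we approximate $X$ by $PY+a+v$, where $v$ is taken from an $\eps$-net of the ball of radius $\eps^{-u}$ in $V$. Off $\mathcal T$ we use the codeword $0$. This requires at most $\exp(Cuf\log(1/\eps))$ codewords. We have $\IP(\mathcal T^c)\le e^2\eps^u+\eps^{up}\E\|X\|^p$. If $u=u(s,p)$ is large, H\"older's inequality gives $\E\|X\|^s1_{\mathcal T^c}\le\eps^s$ for all small $\eps$. Together with \eqref{e:rems}, this proves the claim. \qed

\section{Lower Bounds}\label{s:low}

We start from a scheme with error $2\eps$ and improve it until its remainder has small covariance and subgaussian jumps. We then show that such a remainder is incompressible. A good code for $X$ is also a good code for the remainder, so the remainder must be small. The main step is Theorem~\ref{t:sum}.

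\subsection{Preliminaries}

We say that $\Theta$ is \emph{$\kappa$-subgaussian given $U$} if $\E[e^{\langle y,\Theta\rangle}\,|\,U]\le e^{\kappa\|y\|^2/2}$ for all $y\in\IH$. The letter $O$ denotes a random element of a Borel space, thought of as an observation.

\begin{lemma}\label{l:dv}
If $\Theta$ is square integrable and $\kappa$-subgaussian given a discrete variable $U$, then $\|\E[\Theta\,|\,O,U]\|_2^2\le2\kappa\,I(\Theta;O\,|\,U)$.
\end{lemma}

\begin{proof}
Let $\mu=\E[\Theta\,|\,O,U]$. Let $D$ be the relative entropy of the law of $\Theta$ given $(O,U)$ with respect to its law given $U$. The variational formula for relative entropy gives $\langle y,\mu\rangle\le D+\kappa\|y\|^2/2$ for all $y$. Choose $y=\mu/\kappa$ and take expectations.
\end{proof}

\begin{lemma}\label{l:one}
If $\nu(B)<\infty$ and $g\ge0$ is measurable, there is $y\in\IH$ with $\int_Bg(x+y)\,\nu(dx)\le e^{\nu(B)}\E g(X)$.
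\end{lemma}

\begin{proof}
Let $X'$ be $X$ without its jumps in $B$. Restricting to the event $N(B)=1$ gives $\E g(X)\ge e^{-\nu(B)}\E\int_Bg(x+X')\,\nu(dx)$.
\end{proof}

A reconstruction $\hat X$ will always be taken conditionally independent, given $X$, of the variables from which $X$ is built. Hence, if $X$ is a function of $(Y,Y')$,
\begin{equation}\label{e:dp}
I(Y;\hat X\,|\,Y')\le I(Y,Y';\hat X)=I(X;\hat X).
\end{equation}
We also need two properties of $\ell$. For $a\ge1$ and $y\ge1$,
\begin{equation}\label{e:ell}
1+x\le(1+y)^a\ \Rightarrow\ \ell(x)\le a\ell(y),\qquad\quad x\le y\,\ell(x)\ \Rightarrow\ x\le Cy\,\ell(y).
\end{equation}
The first is immediate from the definition. For the second, $\ell(x)\le C\sqrt{1+x}$ gives $x\le Cy^2$, and then the first applies.

\subsection{Lower bound based on $F_0$}

\begin{lemma}\label{l:small}
Let $\|X-\hat X\|_2\le\delta$ and $I(X;\hat X)\le r$. Let $P$ be an orthogonal projection and $A$ a Borel set on which $\|Px\|\le1$. If
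$$\Gamma:=P\Sigma P+\int_APx\otimes Px\,\nu(dx)\le1,$$
then $\tr\Gamma\le C(\delta^2+r)$.
\end{lemma}

\begin{proof}
Write $PX=Y+Y'$ with independent terms, where $Y$ is centred and consists of the Gaussian part and the jumps in $A$. Then $\Cov Y=\Gamma$. The observation $O=(\hat X,Y')$ satisfies $\|Y-\E[Y|O]\|_2\le\delta$, and $I(Y;O)\le r$ by \eqref{e:dp}.

Take two independent copies of $(Y,O)$, and replace $Y$ by $(Y_1-Y_2)/\sqrt2$ and $O$ by $(O_1,O_2)$. This preserves the covariance and the estimation error, and now $I(Y;O)\le2r$. The L\'evy measure $\mu$ of $Y$ is symmetric and carried by the unit ball. So we can write $Y=G'+\sum_i\sigma_iy_i$, with $G'$ Gaussian, Poisson points $y_i$ of intensity $\mu$, and independent random signs $\sigma_i$. We take $O$ conditionally independent of these variables given $Y$.

The conditional covariance $Q=\Cov G'+\sum_iy_i\otimes y_i$ satisfies
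$$\E\tr Q^2=\tr\Gamma^2+\int\|y\|^4\,\mu(dy)\le2\tr\Gamma.$$
Conditioning on $(y_i)$ shows that $\Theta=1_{[0,8]}(Q)Y$ is $8$-subgaussian and that $\|Y-\Theta\|_2^2\le\frac18\E\tr Q^2\le\frac14\tr\Gamma$. By Lemma~\ref{l:dv},
$$\sqrt{\tr\Gamma}\le\delta+\|\E[Y|O]\|_2\le\delta+\sqrt{32r}+\tfrac12\sqrt{\tr\Gamma},$$
and the claim follows.
\end{proof}

\begin{proof}[Proof of \eqref{e:low0}]
We may assume that $r=1+R(c\eps)$ is finite. Choose $\hat X$ with $I(X;\hat X)\le r$ and error at most $\delta=c\eps$. Let $m=C_1r$, and rescale $X$ and $\eps$ so that $4\eps^2=m$.

Let $(V,B)$ be admissible for $F_0(2\eps)$, and form $\Gamma$ with $A=B^c$. Then $\tr\Gamma\le m$. Add to $V$ the eigenvectors of $\Gamma$ with eigenvalue above $1$; there are at most $m$ of them. Then add to $B$ the points $x\notin B$ with $\|Px\|>1$; their mass is at most $m$. Lemma~\ref{l:small} applies to the new pair and bounds its squared error by $C(c^2m/4+m/C_1)$. This is at most $m/4=\eps^2$ if $c$ is small and $C_1$ is large. Thus $F_0(\eps)\le F_0(2\eps)+2m$.
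\end{proof}

\subsection{Sums of subgaussian vectors}

A sum of $n$ independent $1$-subgaussian vectors is $n$-subgaussian. If the covariance of the sum is bounded, the next theorem replaces $n$ by $\ell(n)$, at the price of a small error in $L^2$. No bound on the dimension or on the norms of the summands is required.

\begin{theo}\label{t:sum}
Let $(\xi_i,U_i)$, $1\le i\le n$, be independent copies of $(\xi,U)$. Assume that $U$ is discrete, that $\xi$ is square integrable and $1$-subgaussian given $U$, and that $n\Cov\xi\le1$. Put $S=\sum_i\xi_i$, $\bxi=(\xi_i)$ and $\bU=(U_i)$. Then, for every observation $O$ and every $\eta\in(0,1)$,
$$
\|\E[S\,|\,O,\bU]\|_2\le C_\eta\sqrt{\ell(n)\,I(\bxi;O\,|\,\bU)}+2\eta\|S\|_2,
$$
where $C_\eta$ depends only on $\eta$.
\end{theo}

We exchange the summands, one at a time, for martingales with controlled quadratic variation. The differences are absorbed by a single Gaussian vector whose law never changes. Martingale embeddings from stochastic localization \cite{El} were applied to sums of independent vectors by Eldan, Mikulincer and Zhai \cite{EMZ}. Here we embed a summand together with Gaussian noise. The idea of keeping a running sum exactly Gaussian is taken from the vector balancing algorithm of Liu, Sah and Sawhney \cite{LSS}. The superadditivity argument in Step 3 is the one behind Nayak's bound for random access codes \cite{Na}.

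\begin{proof}
By projecting and passing to the limit, we may assume that $\IH=\IR^d$. After multiplying $\xi$ by $\eta$, we may assume that it is $\eta^2$-subgaussian given $U$. Let $v=\E\|\xi\|^2$, so that $\|S\|_2^2=nv$.

\medskip\noindent\emph{Step 1: one summand.}
Let $Y_t=t\xi+B_t$, $0\le t\le1$, where $B$ is an independent Brownian motion. Let $\mu_t$ and $K_t$ be the conditional mean and covariance of $\xi$ given $U$ and $(Y_u)_{u\le t}$. By the filtering equation \cite{FKK}, $\beta_t=Y_t-\int_0^t\mu_u\,du$ is a Brownian motion in the filtration generated by $U$ and $Y$, and $\mu_t=\int_0^tK_u\,d\beta_u$. We have $\mu_1=\E[\xi\,|\,U,Y_1]$ and $I(\xi;Y_1|U)\le v/2$. Therefore Lemma~\ref{l:dv} gives
\begin{equation}\label{e:K}
\E\int_0^1\tr K_t^2\,dt=\|\mu_1\|_2^2\le\eta^2v.
\end{equation}
Integration by parts gives
$$\xi+B_1=\beta_1+\int_0^1\mu_t\,dt=\int_0^1D_t\,d\beta_t,\qquad D_t=1+(1-t)K_t.$$
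We split this integral according to the three terms of $D_t^2$. The $d\times3d$ matrix
$$J_t=D_t^{-1}\bigl(1,\ \sqrt{2(1-t)K_t},\ (1-t)K_t\bigr)$$
satisfies $J_tJ_t^\top=1$. Take an independent Brownian motion $\tilde\beta$ in $\IR^{3d}$ and define
$$(\beta^0,\beta^1,\beta^2)=\int J^\top d\beta+\int(1-J^\top J)\,d\tilde\beta.$$
By L\'evy's criterion this is a Brownian motion in $\IR^{3d}$, in the filtration generated by $U$, $Y$ and $\tilde\beta$. Integrating $J$ against it returns $\beta$. Hence
\begin{equation}\label{e:ex}
\xi+Z=Z'+W_1+\Delta,
\end{equation}
where
$$Z=B_1,\quad Z'=\beta_1^0,\quad W_t=\int_0^t\sqrt{2(1-u)K_u}\,d\beta_u^1,\quad\Delta=\int_0^1(1-u)K_u\,d\beta_u^2.$$
These variables have the following properties.
\begin{itemize}
\item[(i)] $Z$ is standard Gaussian and independent of $(\xi,U)$.
\item[(ii)] $Z'$ is standard Gaussian and independent of $U$.
\item[(iii)] Given $(U,Z')$, the process $W$ is a continuous martingale and $\Delta$ is centred.
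\end{itemize}
Property (iii) holds because $(\beta^1,\beta^2)$ remains a Brownian motion when the whole path of $\beta^0$ is added to the filtration at time $0$.

Let $\Lambda=\int_0^12(1-t)K_t\,dt$ be the quadratic variation matrix of $W$ at time $1$. From $\E K_t\le\Cov\xi$, Jensen's inequality and \eqref{e:K} we get
\begin{equation}\label{e:mom}
\E\Lambda\le\Cov\xi\le1/n,\qquad\E\tr\Lambda^2\le2v,\qquad\|\Delta\|_2^2\le\eta^2v.
\end{equation}

\noindent\emph{Step 2: all summands.}
Fix an integer $L\ge1$ and put $\rho=L^{-1/2}$. Start from a standard Gaussian vector $G_0$. At stage $i=1,\dots,n$, draw a new independent standard Gaussian vector $\zeta_i$ and set
$$Z_i'=\rho\,G_{i-1}+\sqrt{1-\rho^2}\,\zeta_i,\qquad Z_i''=\sqrt{1-\rho^2}\,G_{i-1}-\rho\,\zeta_i.$$
Then draw $(\xi_i,U_i,Z_i,W^i,\Delta_i)$ from the conditional law of $(\xi,U,Z,W,\Delta)$ given $Z'=Z_i'$, and put
$$G_i=\rho Z_i+\sqrt{1-\rho^2}\,Z_i''=G_{i-1}+\rho(Z_i-Z_i').$$
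Let $\cH_i$ be generated by everything drawn up to and including stage $i$.

We claim that $(\xi_j,U_j)_{j\le i}$ are independent copies of $(\xi,U)$, and that $G_i$ is a standard Gaussian vector independent of them. Suppose this holds for $i-1$. Then $Z_i'$ and $Z_i''$ are independent standard Gaussian vectors, independent of $(\xi_j,U_j)_{j<i}$. So the new tuple has the law of Step 1 and is independent of $Z_i''$ and $(\xi_j,U_j)_{j<i}$ jointly. The claim for $i$ now follows from (i).

We may therefore work with this realization of $(\bxi,\bU)$. We attach $O$ so that it is conditionally independent of everything else given $(\bxi,\bU)$.

By (ii), $U_j$ is independent of $\cH_{j-1}$ for every $j$. Thus $(U_j)_{j>i}$ is independent of $\cH_i$. In particular, $G_0$ is independent of $\bU$. Together with (iii), it also follows that the concatenation $(M_t)_{0\le t\le n}$ of $W^1,\dots,W^n$ is a continuous martingale given $\bU$, and that the $\Delta_i$ are martingale differences. Summing \eqref{e:ex}, we obtain
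\begin{equation}\label{e:tel}
S=\sqrt L\,(G_0-G_n)+M_n+\sum_i\Delta_i,\qquad\Bigl\|\sum_i\Delta_i\Bigr\|_2\le\eta\|S\|_2.
\end{equation}

\noindent\emph{Step 3: the quadratic variation.}
Let $Q_t$ be the quadratic variation matrix of $M$, and $\Lambda_i=Q_i-Q_{i-1}$. The $\Lambda_i$ are dependent, but $\Lambda_i$ sees the past only through $Z_i'$, in which $G_{i-1}$ has the small weight $\rho$. We use this to show that little of the trace of $Q_n$ is carried by large eigenvalues.

Put $\varphi(q)=(1+q)\log(1+q)-q$, and $\Phi(A)=\E\tr\varphi(A)$ for a random matrix $A\ge0$. We claim that
\begin{equation}\label{e:Q}
\Phi(Q_n)\le nv\,(5+L^{-1}\log n).
\end{equation}
Write $Z'=\rho(g_1+\dots+g_L)$ with independent standard Gaussian vectors $g_l$. Set $\Psi=n\E[\Lambda|Z']$ and $\Psi_l=\E[\Psi\,|\,g_1,\dots,g_l]$. By construction, $n\E[\Lambda_i|\cH_{i-1}]$ has the law of $\Psi_1$. The function
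$$\mathsf d(A,A')=\tr\bigl(\varphi(A)-\varphi(A')-(A-A')\log(1+A')\bigr)$$
equals $\tr[(1+A)(\log(1+A)-\log(1+A'))]$ plus a linear term. It is therefore jointly convex, by the joint convexity of quantum relative entropy \cite{Li}. Conditioning on $g_l$ and using Jensen's inequality gives
$$
\Phi(\Psi_l)-\Phi(\Psi_{l-1})=\E\,\mathsf d(\Psi_l,\Psi_{l-1})\ge\E\,\mathsf d(\E[\Psi|g_l],\Psi_0)=\Phi(\Psi_1)-\Phi(\Psi_0).
$$
We sum over $l$ and use $\Phi(\Psi_L)\le\Phi(n\Lambda)$. Since $\varphi(q)\le q\log(1+q)$, we have $\varphi(q)\le q$ on $[0,1]$ and $\varphi(nq)\le nq(\log n+q)$ for all $q\ge0$. With \eqref{e:mom} this gives
\begin{equation}\label{e:Psi}
\Phi(\Psi_1)\le\Phi(\Psi_0)+L^{-1}\Phi(n\Lambda)\le nv\,(3+L^{-1}\log n).
\end{equation}

Next, for matrices $A,Q\ge0$ we have
\begin{align*}
\tr\varphi(Q+A)&\le\tr\varphi(Q)+\tr(A\log(1+Q))+\tfrac12\tr A^2,\\
\tr(A\log(1+Q))&\le\tr\varphi(A)+\tr Q.
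\end{align*}
For the first inequality, note that the divided differences of $\varphi'$ are at most $1$, so the second derivative of $t\mapsto\tr\varphi(Q+tA)$ is at most $\tr A^2$. For the second, apply Young's inequality $a\log(1+q)\le\varphi(a)+q$ to each pair of eigenvalues, and sum with the squared inner products of the eigenvectors as weights. Conditioning on $\cH_{i-1}$, we find
$$
\Phi(Q_i)-\Phi(Q_{i-1})\le\frac1n\bigl(\Phi(\Psi_1)+\E\tr Q_{i-1}\bigr)+\frac12\E\tr\Lambda^2\le\frac1n\Phi(\Psi_1)+2v.
$$
Now \eqref{e:Q} follows from \eqref{e:Psi}.

\medskip\noindent\emph{Step 4: conclusion.}
Let $T_t=(1+Q_t/L)^{-1}$ and $\Theta=\int_0^nT_t\,dM_t$. The quadratic variation of this integral is $\int_0^nT_t\,dQ_t\,T_t=L(1-T_n)\le L$. Hence $\Theta$ is $L$-subgaussian given $\bU$.

For $q\ge0$ we have $(q/(L+q))^2\le\min(q/L,1)\le\log(1+q)/\log(1+L)$. Therefore
$$
\|M_n-\Theta\|_2^2=\E\int_0^n\tr\bigl((1-T_t)^2dQ_t\bigr)\le\frac{\Phi(Q_n)}{\log(1+L)}\le nv\,\frac{5+L^{-1}\log n}{\log(1+L)}.
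$$
Take $L=\lceil C_\eta'\ell(n)\rceil$. Since $\ell(n)\log\ell(n)\ge\log n$, the right side is at most $\eta^2nv$ when $C_\eta'$ is large.

By \eqref{e:tel}, $S$ is then within $2\eta\|S\|_2$ of $\sqrt L\,G_0-\sqrt L\,G_n+\Theta$. Each of these three vectors is $L$-subgaussian given $\bU$. Each has mutual information at most $I(\bxi;O|\bU)$ with $O$, given $\bU$. Lemma~\ref{l:dv} completes the proof.
\end{proof}

\subsection{Lower bound based on $F$}

To apply Theorem~\ref{t:sum} we need cells on which the jumps are subgaussian. They are obtained by splitting cells for as long as the gain in variance exceeds the price in entropy.

\begin{lemma}\label{l:cells}
There is a universal constant $\kappa_0\ge1$ with the following property. Let $\zeta$ be a square integrable vector and $U$ a variable of finite entropy. On the same probability space there is a discrete variable $U^*$ that determines $U$, such that $H(U^*|U)\le\|\zeta\|_2^2$ and $\zeta-\E[\zeta|U^*]$ is $\kappa_0$-subgaussian given $U^*$.
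\end{lemma}

\begin{proof}
Identify discrete variables with partitions, and put $\mathcal J(U')=\|\zeta-\E[\zeta|U']\|_2^2+H(U')$. Starting from $U^0=U$, choose a refinement $U^{j+1}$ of $U^j$ such that $\mathcal J(U^{j+1})$ is at most $\mathcal J(U^j)$ and is within $2^{-j}$ of the infimum over all refinements of $U^j$. Then $H(U^j)\le H(U)+\|\zeta\|_2^2$.

The negative logarithm of the probability of the $U^j$-cell containing a given point increases with $j$ and has bounded expectation. Its limit is therefore almost surely finite. So the common refinement $U^*$ of all $U^j$ is countable up to a null set. Monotone convergence and martingale convergence give $H(U^*)=\lim H(U^j)$ and $\mathcal J(U^*)=\lim\mathcal J(U^j)$. It follows that no refinement of $U^*$ has a smaller value of $\mathcal J$.

Work under the conditional law on one cell of $U^*$, and let $\xi=\zeta-\E[\zeta|U^*]$. Fix a unit vector $y$ and $t>0$. Let $p$ be the probability of $\{\langle y,\xi\rangle>t\}$. Splitting off this event lowers the variance by at least $pt^2$ and raises the entropy by at most $p\log(e/p)$. Hence $p\le e^{1-t^2}$. For a centred vector, this tail bound implies the claim.
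\end{proof}

\begin{proof}[Proof of \eqref{e:low}]
We may assume that $F(2\eps)$ and $r=1+R(c\eps)$ are finite. For a scheme $\pi$ of finite error, the operator
$$\Gamma_\pi=P\Sigma P+\int z(x)\otimes z(x)\,\nu(dx)$$
has trace $\err(\pi)^2$. Adding enough of its eigenvectors to $V$ shows that $f=F(\eps)$ is finite.

Let $m=C_1\ell(f)r$, where $C_1\ge1$ is chosen below. We prove that $f\le F(2\eps)+1+4m$, and may assume that $m\le f$. Rescale so that $4\eps^2=m$. Choose $\hat X$ with $I(X;\hat X)\le r$ and error at most $\delta=c\eps$. Choose $\pi$ with $\err(\pi)^2\le m$ and $|\pi|\le F(2\eps)+1$.

\medskip\noindent\emph{Improving the scheme.} We make three changes, updating $P$ and $z$ each time.
\begin{enumerate}
\item Add to $V$ the eigenvectors of $\Gamma_\pi$ with eigenvalue above $1$. This costs at most $m$. Afterwards $\Gamma_\pi\le1$ and $\tr\Gamma_\pi\le m$.
\item Make $\{x\in A_0:\|Px\|>1\}$ a new cell with codeword $0$. Its mass is at most $m$, so this costs at most $h(m)\le2m$. The set $B=A_0^c$ now has mass $b\le2f+1$.
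\item If $b>0$, apply Lemma~\ref{l:cells} to the probability measure $\nu|_B/b$, with $\zeta=z(x)$ and with $U$ the index of the cell of $x$. Finite cost ensures that $H(U)<\infty$. Replace the cells in $B$ by those of $U^*$, with codewords $c_U+\E[\zeta|U^*]$. By \eqref{e:split}, this costs at most $bH(U^*|U)\le b\|\zeta\|_2^2\le m$. It can only decrease $\Gamma_\pi$.
\end{enumerate}
The new scheme has cost at most $F(2\eps)+1+4m$. Write its squared error as $\mathcal E_0+\mathcal E_1$, where $\mathcal E_1=\int_B\|z\|^2d\nu$. Lemma~\ref{l:small} with $A=A_0$ gives $\mathcal E_0\le C(\delta^2+r)$.

\medskip\noindent\emph{Bounding $\mathcal E_1$.} Assume $b>0$ and let $n=\lceil b\rceil$. Since $1+n\le2f+3\le(1+f)^3$, we have $\ell(n)\le3\ell(f)$.

Consider a sequence of independent trials. With probability $b/n$, trial $i$ produces a jump $x_i$ with law $\nu|_B/b$. In that case let $U_i$ be the index of its cell and $\xi_i=z(x_i)$. Otherwise it produces nothing, and we set $U_i=0$ and $\xi_i=0$. We realize the jumps of $X$ in $B$ as those produced by the first $N^*$ trials, where $N^*$ is an independent Poisson variable with mean $n$. The median of $N^*$ is $n$, so $\IP(N^*<n)\le1/2$. Each $\xi_i$ is $\kappa_0$-subgaussian given $U_i$, and $n\Cov\xi_i\le1$. The sum $S=\xi_1+\dots+\xi_n$ satisfies $\|S\|_2^2=\mathcal E_1$.

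Let $\bxi$ and $\bU$ refer to the first $n$ trials. Let $Y'$ consist of $N^*$, all later trials, the Gaussian part and the jumps outside $B$. Put $O=(\hat X,Y')$. As $Y'$ is independent of the first $n$ trials, \eqref{e:dp} gives
$$I(\bxi;O\,|\,\bU)=I(\bxi;\hat X\,|\,\bU,Y')\le r.$$
On the event $\{N^*\ge n\}$, the vector $PX-S$ is a function of $(\bU,Y')$. There we estimate $S$ by $P\hat X-(PX-S)$, and elsewhere by $0$. This shows that $\|S-\E[S|O,\bU]\|_2^2\le\delta^2+\mathcal E_1/2$. Theorem~\ref{t:sum}, applied to $\xi_i/\sqrt{\kappa_0}$ with $\eta=1/8$, now yields
$$
\mathcal E_1\le\delta^2+\tfrac12\mathcal E_1+\|\E[S|O,\bU]\|_2^2\le\delta^2+\tfrac58\mathcal E_1+C\ell(f)r.
$$
Altogether $\mathcal E_0+\mathcal E_1\le C(\delta^2+\ell(f)r)=C(c^2m/4+m/C_1)$. For small $c$ and large $C_1$ this is at most $m/4=\eps^2$. So the new scheme is admissible for $F(\eps)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:q}, second inequality}

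Constants here may depend on $s$. Let $\cC$ be a codebook with $\log|\cC|=r$ and $\E\dist(X,\cC)^s\le\eps^s$. Put $\bar r=(1+r)\log(1/\eps)$ and $\delta=10^{1/s}\eps$. We first remove a few jumps and obtain a mean square code for the rest. The argument follows the proof of the Hoffmann-J\o rgensen inequality.

Let $(\tilde X_t)$ be the $\IH$-valued L\'evy process for which $\tilde X_1$ is distributed as the difference of two independent copies of $X$. Its L\'evy measure $\tilde\nu$ dominates $\nu$. Consider the open symmetric set $D=\cC-\cC+\{\|x\|<2\delta\}$, and let $D_j$ be its $j$-fold sumset. For $t\le1$, the vector $\tilde X_t$ is the difference of two dependent copies of $X$: add the same independent increment of length $1-t$ to both terms. Markov's inequality therefore gives $\IP(\tilde X_t\in D)\ge4/5$.

Let $\tau$ be the exit time of $\tilde X$ from $D_2$. If $\tau\le1$ and $\tilde X_1-\tilde X_\tau\in D$, then $\tilde X_1\notin D$. The strong Markov property gives $\IP(\tau\le1)\le1/4$. On $\{\tau>1\}$ all jumps up to time $1$ lie in $D_5$. Hence $\tilde\nu(D_5^c)\le\log(4/3)$.

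Delete from $\tilde X$ the jumps outside $D_5$. The resulting process still stays in $D_2$ up to time $1$ with probability at least $3/4$. When it leaves $D_2$, it lands in $D_8$. Restarting at each exit shows that its value at time $1$ lies in $D_{8J}$, for a random integer $J$ with $\IP(J>j)\le4^{-j}$. This value is within $16J\delta$ of a signed sum of $16J$ codewords. Its rate distortion function at $C\eps$ is thus at most $H(J)+16r\,\E J\le C(1+r)$.

Choose $u$, depending only on $X$, with $\tilde\nu(\|x\|>u)\le1$. Delete also the jumps of norm above $u$. By \eqref{e:dp}, removing an independent summand does not increase the rate distortion function. Let $B$ be the set of all deleted jumps, so that $\nu(B)\le2$. The remaining vector has characteristics $(2\Sigma,\tilde\nu|_{B^c})$, and its function $F$ vanishes above a threshold that depends only on $X$. We sum \eqref{e:low} over dyadic scales and use \eqref{e:ell}. For small $\eps$, this yields a scheme with error at most $\eps_1=C\eps\ge\eps$ and cost at most $f=C\bar r\,\ell(\bar r)$. The same bounds hold for the smaller characteristics $(\Sigma,\nu|_{B^c})$.

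Now move into $B$ all cells $A_k$, $k\ge1$, of mass below $e^{-f}$. They satisfy $h(\nu(A_k))\ge f\nu(A_k)$, so their total mass is at most $1$. At most $1+fe^f$ cells remain. Move into $B$ also the points with $\|z(x)\|>\eps_1$, whose mass is at most $1$. Then $\nu(B)\le4$.

By Lemma~\ref{l:one}, there is $y$ with $\int_B\dist(x,\cC-y)^sd\nu\le e^4\eps^s$. Partition $B$ into the Voronoi cells of $\cC-y$. By \eqref{e:split}, the final scheme has cost at most $f+h(4)+4r$, and it has at most $1+fe^f+e^r$ cells. Since $\phi_s(t)\le1+t^s$, the left side of \eqref{e:qerr} at accuracy $\eps_1$ is at most $5+e^4$. Multiplying the accuracy by $t\ge1$ divides this expression by at least $t^{\min(s,2)}$. Hence $F^{(q)}(C\eps)\le C\bar r\,\ell(\bar r)$. \qed

\section{Consequences}\label{s:rest}
\subsection{Proof of Corollary \ref{c:main}}

Let $\hat X$ have finite error and finite entropy, with values $y_k$ and weights $p_k$. The function $g(x)=\min_k(\|x-y_k\|^2+\log(1/p_k))$ satisfies $\E g(X)<\infty$. Apply Lemma~\ref{l:one} with $B=\{\|x\|>1\}$, and partition $B$ according to the minimizing index in $g(x+y)$. With $V=\{0\}$, $A_0=B^c$ and codewords $y_k-y$, this scheme has finite error. Its cost is finite by Gibbs' inequality. Enlarging $V$ shows that $F$ is finite everywhere. By Theorem~\ref{t:up}, so are $R^{(e)}$ and $R$.

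Part (a) follows by summing Theorem~\ref{t:up} and \eqref{e:low} over the dyadic scales up to $1$, and using \eqref{e:ell}.

In part (b), the sum of $F(2^j\eps)$ over these scales is $O(F(\eps))$, which gives the upper bound. Moreover, there is a fixed $j$ with $F(2^j\eps)\le F(\eps)/2$ for all small $\eps$. Applying \eqref{e:low} $j$ times gives $F(\eps)/2\le Cj\,\ell(F(\eps))(1+R(c\eps))$, which is the lower bound. If $F_0\approx F$, the same argument applies to \eqref{e:low0}. \qed

\subsection{Proof of Proposition \ref{p:sharp}}

Let $\IH$ be the orthogonal sum of blocks indexed by $j\ge2$. For block $j$ put $n=\lceil2^j/\log j\rceil$, $d=jn$ and $a^2=4^{-j}/n$. The block has an orthonormal basis $e_1,\dots,e_d,e_1',\dots,e_d'$. On it, $\nu$ has total mass $n$ and is uniform on the $d^2$ points $a(e_u+e_v')$. Let $X$ be centred with $\Sigma=0$.

Each coordinate of block $j$ is $a$ times a centred Poisson variable with parameter $1/j$. So the block has variance $2\cdot4^{-j}$ and entropy at most $4d\,h(1/j)\le C2^j$. Transmitting the first blocks exactly gives $R^{(e)}(\eps)\le C/\eps$.

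Now consider a scheme with $\err(\pi)^2\le na^2/16$ and $\dim V\le d/16$. Let $x$ be a uniformly chosen jump of block $j$, and $J$ the index of its cell. Since $\Cov x\le a^2/d$,
$$\|x-\E[x|J]\|_2^2\le\err(\pi)^2/n+a^2\dim V/d\le a^2/8.$$
Distinct jumps are at distance at least $a\sqrt2$. So $x$ can be recovered from $J$ with probability at least $3/4$, and Fano's inequality gives $H(J)\ge\frac32\log d-\log2$. On the other hand, $H(J)\le|\pi|/n+\log n+1$ by the definition of the cost. It follows that, for large $j$,
$$F(2^{-j}/4)\ge\min\bigl\{d/16,\ n(\tfrac12\log d-2)\bigr\}\ge c\,2^jj/\log j.$$
Thus $F(\eps)\ge c\,\eps^{-1}\ell(1/\eps)$. Summing \eqref{e:low} and using \eqref{e:ell} gives the matching upper bound. Corollary~\ref{c:main}(b) then gives $R(\eps)\ge c/\eps$. \qed

\subsection{Verification of the examples}

\paragraph{Example \ref{x:stable}.}
By Corollary~\ref{c:main}, it suffices to show that $F(\eps)=\eps^{-1/\gamma+o(1)}$. Fix $a>\gamma/\theta$; constants may depend on $\alpha$, $a$ and $\gamma$. \emph{Layer $k$} consists of the jumps with $k\le u<2k$ and has mass $k$.

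For the upper bound, consider the powers of two $k\le n^a$. For each of them choose $V_k$ and $g_k$ attaining $w(n,n/k)$ up to $n^{-\gamma}$. Add the most likely value of $g_k$ to $V_k$, and put the jumps of layer $k$ with this value into $A_0$. The other jumps of the layer have mass at most $kH(g_k)\le n$. Classify them by $g_k$ and by $u^{-1/\alpha}$ rounded down to a multiple of $n^{-a-\gamma}$, and use the product of these as codeword. By \eqref{e:split}, this costs $O(n\log n)$ per layer. Put all later layers into $A_0$, and let $V=\sum_kV_k$. The total cost is $O(n\log^2n)$, and the squared error is $O(\omega(n)^2\log n+n^{-2\gamma})$.

For the lower bound, let $|\pi|\le n$. The cell index $J$ of a random jump of layer $k$ satisfies $H(J)\le(2+\log k)n/k$. Indeed, the cells other than $A_0$ contribute at most $(1+\log k)n/k$. They have total probability at most $n/k$, which also bounds the contribution of $A_0$. By Markov's inequality, there is a value of $u$ for which the conditional entropy is at most $3H(J)$ and the conditional squared error is at most $3\err(\pi)^2/k$. Taking $g=u^{1/\alpha}c_J$ gives
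$$k^{-\theta}w\bigl(n,3(2+\log k)n/k\bigr)\le C\err(\pi).$$
With $n'=3n(2+a\log n)$ we conclude that $\omega(n')\le C\err(\pi)+n^{-a\theta}$. Hence $\err(\pi)\ge n^{-\gamma-o(1)}$.

\paragraph{Example \ref{x:part}.}
Two paths at $L^1$-distance $\delta$ give vectors $\xi$ at squared distance at most $8\delta$. Brownian motion can be coded with entropy $r$ and error $O(r^{-1/2})$, by Example~\ref{x:levy} and Theorem~\ref{t:up}. So $w(n,r)\le Cr^{-1/4}$. Step functions on a grid with $m^2$ time intervals and $m$ space intervals approximate $\xi$ with mean squared error $O(1/m)$. So $w(n,r)\le Cn^{-1/6}$.

For the converse, let $m\ge2$ be an integer and $J=g(\xi)$ with $H(J)\le m^2/10$. The $j$-th Fourier coefficient of $\xi(t,\cdot)$ is $a_j\chi_t$, where $\chi_t=e^{-2\pi ijW_t}$, $|a_j|=2/(\pi|j|)$ for odd $j$, and $a_j=0$ for even $j$. Let $\Pi$ be the projection onto the frequencies $m\le|j|\le2m$. Different frequencies are uncorrelated, and the kernel $e^{-2\pi^2j^2|t-t'|}$ has operator norm at most $(\pi j)^{-2}$. Therefore $\Cov\Pi\xi\le Cm^{-4}$.

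Fix one of these frequencies and put $\psi_t=\chi_{t+m^{-2}}\overline{\chi_t}$ for $0\le t\le1-m^{-2}$. These variables have modulus $1$ and mean of modulus at most $e^{-19}$. They are independent along progressions of step $m^{-2}$, so $\int I(\psi_t;J)\,dt\le1/10$. Lemma~\ref{l:dv} with $\kappa=1$, applied to $\psi_t-\E\psi_t$, gives $\int\|\psi_t-\E[\psi_t|J]\|_2^2dt\ge1/2$. Since $\psi_t$ can be estimated by the product of the estimates of its two factors, $\int_0^1\|\chi_t-\E[\chi_t|J]\|_2^2dt\ge1/8$.

Summing over $j$, we see that $\zeta=\Pi(\xi-\E[\xi|J])$ satisfies $\|\zeta\|_2^2\ge c/m$ and $\Cov\zeta\le Cm^{-4}$. Hence
$$\|\dist(\xi-J,V)\|_2^2\ge\|\dist(\zeta,\Pi V)\|_2^2\ge c/m-Cm^{-4}\dim V.$$
Choose $m$ as a large multiple of $\max(n^{1/3},r^{1/2})$. This gives $w(n,r)\ge c\min(n^{-1/6},r^{-1/4})$ for $n\ge1$.

Up to constants, the supremum defining $\omega(n)$ is thus attained at $k=1$ or at $k=n^{1/3}$. So $\omega(n)\approx\max(n^{-1/4},n^{-1/(3\alpha)})$, which gives the stated rate.

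\end{document}
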